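\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Sig}{\Sigma}
\newcommand{\So}{\Sigma^{\circ}}
\newcommand{\Xo}{X^{\circ}}
\newcommand{\bd}{\partial}
\newcommand{\x}{\times}
\newcommand{\ve}{\varepsilon}
\newcommand{\sw}{\mathrm{SW}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\pt}{\{\mathrm{pt}\}}

\begin{document}

\title[Untwisting the Fintushel--Stern families]{Untwisting the Fintushel--Stern families of $4$-manifolds with the same Seiberg-Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Knot surgery \cite{KL} showed in the late 1990s that the Seiberg-Witten invariant of a $4$-manifold can be altered with great freedom while its homeomorphism type stays fixed. It also produced many manifolds which the invariant cannot tell apart. In \cite{FS}, extending \cite{1bc}, Fintushel and Stern built further families with both features. They start from a symplectic $4$-manifold $X$ and a surface $C\subset X$ of genus $h\ge2$, with self-intersection $0$ and simply connected complement. Fiber sums with several surface bundles, followed by a torus surgery, give manifolds $Z'(m)=Z'_{1,g,L}(X,C;m)$. Their main theorem \cite[Theorem 5.1]{FS} assumes that certain loops on $C$ are vanishing cycles. It says that $Z'(m)$ is simply connected, that its basic classes meeting $C$ maximally correspond to those of $X$, and that
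\[ \sw_{Z'(m)}(\ve'_k)=(m+1)\,\sw_X(k)\qquad\text{when } k\cdot C=2h-2 . \]

The proof in \cite{FS} is the only one we know of. It constructs rim tori and dual surfaces of genus $2$ in the bundles. With these it finds the basic classes of the bundles, of their twisted sums, and of a surgered twisted sum, treating $g=1$ separately. It then glues to $X$, where another family of tori is needed to separate the terms of the product formula.

In this paper we shall see that the bundles need not be studied at all. The vanishing cycles give a diffeomorphism which replaces them by products (\S5). What is left is the fiber sum of $X$ with $C\x\Sig_g$ (\S2), modified by surgeries each of which multiplies the invariant by its coefficient (\S3). The coefficients are $m+1,1,\dots,1$ (\S4), and the result follows; it is Theorem~\ref{main} below. We quote the same two general gluing theorems as \cite{FS}. But the only basic classes we determine by hand are those of a product of two surfaces, the only fiber sum we compute has no essential rim tori, and there are no special cases. The argument does not need $X$ to be symplectic. It also shows that the list $L$, proposed in \cite{FS} as a source of further examples, can be changed without changing the diffeomorphism type.

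The individual tools are known. That torus surgeries turn products into surface bundles comes from \cite{Li}. It is noted in \cite{Au} and applied to $S^1\x M_K$ in \cite{ABP}, and sums of Lefschetz fibrations with surgered products are studied in \cite{AS}. The plan of \S3 is the reverse engineering of Fintushel, Park and Stern \cite{FPS}: show that the $0$-surgery has no basic classes, and use a dual torus to reduce the surgery formula to a single term. A sphere meeting a torus once is used for a similar vanishing result in \cite[\S4]{Lag}. The fishtail lemma of \S5 goes back to Moishezon \cite{Mo}, and we use Gompf's form of it \cite{Go}. Our contribution is the observation that this lemma untwists $Z'(m)$, and the proof which results.

We identify homology and cohomology by Poincar\'e duality. When $H_1$ is torsion free we identify spin$^c$ structures with characteristic classes. All formulas hold for suitable homology orientations. For a closed $4$-manifold $M$ with $b^+>1$ we use the following standard facts.
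\begin{itemize}
\item A basic class $\kappa$ has $\kappa^2\ge 2e(M)+3\,\sign(M)$, and $\sw_M(-\kappa)=(-1)^{\chi(M)}\sw_M(\kappa)$, where $\chi=(e+\sign)/4$.
\item If $\kappa$ is basic and $G$ is an embedded surface of genus $r\ge1$ with $G^2\ge0$, then $G^2+|\kappa\cdot G|\le 2r-2$ (the adjunction inequality \cite{KM,MST}). In particular $\kappa$ is orthogonal to every torus of square $0$.
\item If $M$ is symplectic, its canonical class has invariant $\pm1$ \cite{Ta}.
\end{itemize}
As in \cite{FS}, the notation $\sw_X$ presupposes $b^+(X)>1$. If $b^+(X)=1$, the proof of the formula displayed above is unchanged, with $\sw_X(k)$ taken in the chamber prescribed in \cite{MST}.

\section{Construction I: the model}

Throughout, $X$ is a closed oriented smooth $4$-manifold and $C\subset X$ is a connected oriented surface of genus $h\ge2$ with $C^2=0$ and $\pi_1(X\setminus C)=1$. Fix a tubular neighborhood $C\x D^2$, and let $\Xo$ be the complement of its interior. Let $\Sig=\Sig_g$ be a closed surface of genus $g\ge1$, and let $\So$ be the complement of an open disk in it. Our model is the fiber sum
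\[ W_0=X\#_C(C\x\Sig)=\Xo\cup(C\x\So). \]
By Van Kampen's theorem, $\pi_1(W_0)=\pi_1(\Sig)$. Products of circles show that $b^+(W_0)>1$ (see \S3). We write $C$ also for $C\x\{q\}\subset W_0$, where $q$ is an interior point of $\So$ close to the boundary. Call a class {\bf maximal} if its intersection number with $C$ is $2h-2$.

Fix a set $P\subset C$ of $2h-2$ points. A maximal class $k\in H_2(X)$ is represented by a surface $B_k$ meeting $C\x D^2$ in $P\x D^2$. Replace these disks by $P\x\So$ to get a surface $\widehat B_k\subset W_0$ with the same square, and define the cycle
\[ E_k=\widehat B_k+2g\,C,\qquad\text{so that}\quad E_k^2=k^2+8g(h-1). \]

The product formula of Morgan, Szab\'o and Taubes \cite[Theorem 3.1]{MST} concerns a fiber sum $M=M_1\#_CM_2$ along homologically essential surfaces of genus $h\ge2$ and square $0$. If $\kappa$ is a maximal characteristic class whose restriction to $C\x S^1$ is pulled back from $C$, then
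\begin{equation}\label{mst}
\sum_{\kappa'}\sw_M(\kappa')=\sum_{k_1,k_2}\sw_{M_1}(k_1)\,\sw_{M_2}(k_2).
\end{equation}
On the left, $\kappa'$ runs over the characteristic classes which have the same square as $\kappa$ and agree with it on each $M_i\setminus C$. On the right, $k_i$ is characteristic and agrees with $\kappa$ on $M_i\setminus C$, and $k_1^2+k_2^2=\kappa^2-8(h-1)$.

\begin{prop}\label{model}
The map $k\mapsto[E_k]$ is a bijection from the maximal basic classes of $X$ to those of $W_0$, and $\sw_{W_0}([E_k])=\sw_X(k)$.
\end{prop}

\begin{proof}
A basic class of $C\x\Sig$ is orthogonal to all products of two circles, so a maximal one has the form $uC+(2h-2)\Sig$. The adjunction inequality for $\Sig$ gives $u\le2g-2$, and the lower bound on the square gives $u\ge 2g-2$. Thus the only maximal basic class is the canonical class $K$. It has square $8(g-1)(h-1)$ and invariant $\pm1$.

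Each rim torus $\alpha\x\bd\So$ bounds $\alpha\x\So$ in $W_0$. Hence \eqref{mst} applies to every maximal characteristic class $\kappa$, and by Mayer-Vietoris two classes which agree on $\Xo$ and on $C\x\So$ differ by a multiple of $C$. So do two classes of $X$ which agree on $\Xo$. Adding a nonzero multiple of $C$ changes the square of a maximal class. Therefore the left side of \eqref{mst} is $\sw_{W_0}(\kappa)$, and the right side has at most one nonzero term, with $k_2=K$. Now $[E_k]$ agrees with $k$ and $K$ on the two pieces and has square $k^2+K^2+8(h-1)$. So the pair $(k,K)$ occurs on the right exactly when $\kappa=[E_k]$.

It remains to check that $[E_k]$ is characteristic when $k$ is. Mod $2$ it agrees with $w_2(W_0)$ on both pieces, so the difference is $0$ or $C$. Since $\pi_1(\Xo)=1$, some closed surface $A\subset X$ meets $C$ once. Form $\widehat A\subset W_0$ as above. Then $E_k\cdot\widehat A=k\cdot A+2g\equiv\widehat A^{\,2}\pmod 2$ while $C\cdot\widehat A=1$, so the difference is $0$.
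\end{proof}

\section{Construction II: surgery on the model}

Let $u$ and $v$ be simple closed curves, one in each factor of a product of surfaces. The torus $u\x v$ has a neighborhood $u\x V$, where the solid torus $V$ is an interval times an annulus about $v$. Write $\mu$ for the meridian of $V$, and $v$ for the longitude given by the product structure. For an integer $p$, {\bf $p$-surgery along $v$} replaces $V$ by a solid torus with meridian $p\mu+v$.

A {\bf chain} is a sequence of simple closed curves in which consecutive curves cross once and all other pairs are disjoint. Fix a chain $a_1,\dots,a_{2g}$ in $\So$. These curves form a basis of $H_1(\Sig)$ and normally generate $\pi_1(\Sig)$. Their complement in $\So$ is connected, so there are simple closed curves $b_j\subset\So$ such that $b_j$ crosses $a_j$ once and misses the other $a_i$.

In $C$ take successive parallel copies $x_1,\dots,x_{2g}$ of a nonseparating curve, away from $P$, and a curve $y$ crossing each of them once. Since $h\ge2$, there are also curves $z,z'\subset C$ which cross once and miss an annulus containing the $x_j$.

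The tori $\Lambda_j=x_j\x a_j\subset W_0$ are disjoint, and they miss $C$ and the cycles $E_k$. The torus $y\x b_j$ has square $0$, meets $\Lambda_j$ once, and misses the other $\Lambda_i$. Given integers $p_1,\dots,p_{2g}$, let $W_j$ be obtained from $W_{j-1}$ by $p_j$-surgery on $\Lambda_j$ along $a_j$, and put
\[ W(p_1,\dots,p_{2g})=W_{2g}. \]
Let $\Omega_j$ be the exterior of $\Lambda_j$ in $W_{j-1}$. The four products of $z$ or $z'$ with $a_1$ or $b_1$ lie in every $\Omega_j$ and span two hyperbolic pairs, so all these manifolds have $b^+>1$.

\begin{lem}\label{pi}
The group $\pi_1(W_j)$ is the quotient of $\pi_1(\Sig)$ by the normal closure of $a_1,\dots,a_j$. In particular $H_1(W_j)$ is torsion free and $W_{2g}$ is simply connected.
\end{lem}

\begin{proof}
Take a point of $b_j$ off the chain and join it to $\bd\So$ by a path missing the chain. Along this path the loop $y\x\pt$ slides into $\Xo$, so it is nullhomotopic in $\Omega_j$. The meridian $\mu$ of $\Lambda_j$ bounds a punctured copy of $y\x b_j$. It is therefore a commutator of $y$ and $b_j$, and is also nullhomotopic in $\Omega_j$. Thus $\pi_1(\Omega_j)=\pi_1(W_{j-1})$, and the surgery adds the relation $a_j=1$.
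\end{proof}

\begin{lem}\label{zero}
If $p_j=0$, then $W_j$ has no basic classes.
\end{lem}

\begin{proof}
Choose an embedded arc $\zeta\subset C$ which leaves the annular neighborhood of $x_j$ on the side away from $x_1,\dots,x_{j-1}$, runs once around $z'$, and returns alongside itself. We may take it to miss $x_1,\dots,x_j$ and to cross $z$ exactly once. When $p_j=0$, the two ends of the annulus $\zeta\x a_j$ bound disjoint meridian disks of the surgery. Capping them off gives an embedded sphere in $W_j$. Its square is $0$, since a parallel arc gives a disjoint copy. The sphere meets the torus $z\x b_j$ transversely in one point. Orient them so that this intersection is positive and smooth it. The result is an embedded torus of square $2$, and the adjunction inequality then allows no basic class.
\end{proof}

Next we recall the surgery formula of Morgan, Mrowka and Szab\'o \cite{MMS}. Let $\Omega$ be a compact oriented $4$-manifold with $\bd\Omega=T^3$ and $b^+(\Omega)>1$, and let $\mathfrak s$ be a spin$^c$ structure on $\Omega$ whose first Chern class vanishes on the boundary. For a primitive class $\lambda\in H_1(T^3)$, fill $\Omega$ with a copy of $T^2\x D^2$ having meridian $\lambda$. Let $F_{\mathfrak s}(\lambda)$ be the sum of the invariants of the spin$^c$ structures on this filling which restrict to $\mathfrak s$. The formula says that $F_{\mathfrak s}(\lambda)$ is linear in $\lambda$.

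\begin{prop}\label{mult}
Suppose that no $p_j$ is $0$. There is a bijection from the basic classes of $W_0$ to those of $W(p_1,\dots,p_{2g})$ which multiplies the invariant by $p_1\cdots p_{2g}$. It preserves intersection numbers with $C$, and takes each basic class $[E_k]$ to the class of the same cycle.
\end{prop}

\begin{proof}
It is enough to treat the passage from $W_{j-1}$ to $W_j$. For $\Omega=\Omega_j$, linearity and Lemma~\ref{zero} give
\[ F_{\mathfrak s}(p_j\mu+a_j)=p_jF_{\mathfrak s}(\mu)+F_{\mathfrak s}(a_j)=p_jF_{\mathfrak s}(\mu). \]
A basic class of $W_{j-1}$ or $W_j$ is orthogonal to the core torus of the filling, so it occurs in one of these sums. Two classes which agree on $\Omega_j$ differ by a multiple of the core. In $W_{j-1}$ at most one of them is basic, because basic classes are orthogonal to $y\x b_j$. In $W_j$ they are equal, because the core is homologous to $x_j\x\mu$, which bounds $(C\x b_j)\cap\Omega_j$.

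So each sum has at most one nonzero term, and matching basic classes which agree on $\Omega_j$ gives a bijection that multiplies the invariant by $p_j$. The last assertion follows because $C$ and $E_k$ lie in $\Omega_j$ and a class of $W_j$ is determined by its restriction to $\Omega_j$.
\end{proof}

\section{The manifolds $Z'_{1,g,L}(X,C;m)$}

We now recall the definitions of \cite{FS}. Let $K_r$ be the $(2r+1,-2)$ torus knot, and write $M_K$ for $0$-surgery on a knot $K$. The fiber surface of $K_r$ is a linear plumbing of $2r$ negative Hopf bands. Their cores form a chain, and the surface framing of each core is $+1$ in $S^3$. The monodromy is the product, in order, of the left-handed Dehn twists about the cores. Thus $S^1\x M_{K_r}$ is a $\Sig_r$-bundle over $T^2$, and $S^1\x(\text{meridian})$ is a section of square $0$. The fiber sum of $g$ copies, with the chains matched, is a $\Sig_r$-bundle $Y_{g,r}$ over a surface of genus $g$, again with a section of square $0$.

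Identify the fiber of $M_{K_g}$ with $\Sig$ and its chain with $a_1,\dots,a_{2g}$. Perform $(-1/m)$-surgery, relative to the $0$-framing in $S^3$, on the copy of $a_1$ in one fiber. The result is $M_{K_g(m)}$ for a knot $K_g(m)$. The other fibers survive, as does the torus $S^1\x(\text{meridian})$. Let $L=\{l_1,\dots,l_n\}$ be a list of positive integers with $1+\sum l_i=h$. Form $Y'(m)$ by summing $S^1\x M_{K_g(m)}$ with $Y_{g,l_1},\dots,Y_{g,l_n}$, identifying $n$ of the surviving fibers with the sections of these bundles. We use the product framings in these sums; other choices are treated after Proposition~\ref{untwist}.

The torus $S^1\x(\text{meridian})$ joins up with one punctured fiber $F_i$ from each $Y_{g,l_i}$ to form a surface $S'$ of genus $h$ and square $0$. Set
\[ Z'(m)=Z'_{1,g,L}(X,C;m)=X\#_{C=S'}Y'(m). \]
We regard the $F_i$ as disjoint subsurfaces of $C$. Each contains a chain of $2l_i$ curves, and we let $\mathcal C$ be the set of all these curves.

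\begin{lem}\label{descr}
The manifold $Z'(m)$ is obtained from $W(m+1,1,\dots,1)$ by $1$-surgeries along $c$ on finitely many tori $c\x d\subset F_i\x\So$, with $c\in\mathcal C$. For each $i$ the simple closed curves $d$ which occur are disjoint, and the $F_i$ miss an annulus containing the $x_j$.
\end{lem}

\begin{proof}
In a mapping torus, $(+1)$-surgery on a curve in a fiber, relative to the surface framing, inserts a left-handed Dehn twist into the monodromy \cite{Li}. Hence $M_{K_r}$ comes from $S^1\x\Sig_r$ by $1$-surgeries on the curves of the chain, placed in successive nearby fibers.

For $r=g$, consider the surgery on $a_1$, whose new meridian is $\mu'=\mu+a_1$. The copy of $a_1$ in an adjacent fiber is isotopic to the core of the new solid torus. Its surface framing is the longitude $a_1$, so its $0$-framing is $a_1-\mu'=-\mu$. Therefore $(-1/m)$-surgery on it produces the meridian
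\[ \mu'-m(-\mu)=(m+1)\mu+a_1 . \]
Passing from $K_g$ to $K_g(m)$ thus changes the first coefficient from $1$ to $m+1$.

Now multiply by $S^1$. The surgery tori miss the sections, and we take the fibers used in the sums to lie over points outside the thin annuli in the bases where the surgeries occur. With all the surgeries omitted, $Y_{g,l_i}$ becomes $\Sig_{l_i}\x\Sig$ and $Y'(m)$ becomes
\[ (T^2\#\Sig_{l_1}\#\cdots\#\Sig_{l_n})\x\Sig=S'\x\Sig . \]
So $Z'(m)$ becomes $W_0$, where $C$ has the framing induced by the gluing. Restoring the surgeries of $S^1\x M_{K_g(m)}$ gives $W(m+1,1,\dots,1)$. Those of the $Y_{g,l_i}$ are the surgeries on the tori $c\x d$.
\end{proof}

Fix a point $*\in\bd\So$. The pair $(X,C)$ and $Y'_{1,g,L}=Y'(0)$ are called {\bf complementary} if, for each $c\in\mathcal C$, the loop $c\x\{*\}$ bounds an embedded disk $D_c\subset\Xo$ of self-intersection $-1$ relative to its pushoff in $C\x\{*\}$. These disks need not be disjoint.

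For a maximal class $k$ of $X$, the class $\ve'_k$ of \cite{FS} is formed by summing $B_k$ with a representative of $(2h-2)\Sig+(2g-2)S'$ and adding $2C$. If we take $P$ outside the $F_i$, this is the class of the cycle $E_k$, which misses all the surgeries. The recipe leaves $B_k$ free to change by rim tori $\alpha\x S^1$. We choose it so that
\begin{equation}\label{norm}
B_k\cdot D_c=0\qquad\text{for all } c\in\mathcal C .
\end{equation}
This can be done because adding $\alpha\x S^1$ changes $B_k\cdot D_c$ by $\pm\alpha\cdot c$, and the intersection matrix of $\mathcal C$ is unimodular. The same choice is implicit in \cite[\S4]{FS}, where $\ve'_k$ is taken to be orthogonal to certain tori containing the $D_c$.

\section{How to untwist $Z'_{1,g,L}(X,C;m)$}

It remains to remove the surgeries on the tori $c\x d$. The tool is \cite[Lemma 2.2]{Go}, whose short proof we include.

\begin{lem}\label{fish}
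Let $N=T\x D^2$ be a tubular neighborhood of a torus in a $4$-manifold $M$, with meridian $\mu$. Suppose that an essential simple closed curve $c\subset T\x\{1\}$ bounds an embedded disk $D$ in $M\setminus\operatorname{int}N$ of self-intersection $-1$ relative to its pushoff in $T\x\{1\}$. Let $\Phi$ be the union of $N$ and a tubular neighborhood of $D$. If $M'$ is the result of the surgery on $T$ with new meridian $\mu\pm c$, then there is a diffeomorphism $M\to M'$ which is the identity outside $\Phi$.
\end{lem}

\begin{proof}
For $v\in H_1(T)$, let $\tau_v$ be the twist $(w,s)\mapsto(w+sv,s)$ of a collar $T\x[0,1]\subset\bd N\cap\bd\Phi$. The surgery reglues $N$ by $\tau_{\pm c}$, or equivalently it reglues $\Phi$ by $\tau_{\pm c}$. So it suffices to show that $\tau_c$ is isotopic to the identity of $\bd\Phi$. Now $\bd\Phi$ is $(\pm1)$-surgery on the curve $c$ in a fiber of $T\x S^1$, so it is a $T$-bundle over the circle whose monodromy is a Dehn twist about $c$. Complete $c$ to a basis $c,d$ of $H_1(T)$. Sliding the collar once around the base is an isotopy from $\tau_d$ to $\tau_{d\pm c}=\tau_d\,\tau_c^{\pm1}$, and the claim follows.
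\end{proof}

\begin{prop}\label{untwist}
If $(X,C)$ and $Y'_{1,g,L}$ are complementary, there is an orientation-preserving diffeomorphism $W(m+1,1,\dots,1)\to Z'(m)$ which takes $[C]$ to $[C]$ and each $[E_k]$ to $\ve'_k$.
\end{prop}

\begin{proof}
We remove the surgeries of Lemma~\ref{descr} one at a time. Suppose that some remain in $F_i\x\So$. Follow an arc $\gamma\subset\So$ from $*$, avoiding $q$, until it first reaches one of their curves $d$, and let $T=c\x d$ be the corresponding torus. The annulus $c\x\gamma$ misses the $\Lambda_j$ and all the other remaining tori. Hence the disk
\[ D=D_c\cup(c\x\gamma) \]
lies in the manifold $M$ in which every remaining surgery except the one on $T$ has been performed. The normal bundle of $c\x\gamma$ is trivialized by the normal to $c$ in $C$ and the normal to $\gamma$ in $\Sig$. The first gives the pushoff in $C\x\{*\}$ at one end, and the second gives the pushoff in $T$ at the other. So $D$ has self-intersection $-1$ relative to $T$. By Lemma~\ref{fish}, the surgery on $T$ does not change $M$.

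The cycles $C$ and $E_k$ miss $T$, and by \eqref{norm} they have intersection number $0$ with $D$. Tubing along arcs in $D$ makes them disjoint from $\Phi$ without changing their homology classes in the exterior of $T$. The diffeomorphism therefore preserves their classes.
\end{proof}

The framings in the sums which form $Y'(m)$ are not specified in \cite{FS}, and the proposition holds for every choice. A change of the $i$th framing is an element of $H^1(\Sig)$, dual to a multiple of a simple closed curve $d\subset\So$. Its effect is to cut along $F_i\x d$ and reglue by a power of the Dehn twist about a curve parallel to $\bd F_i$. This happens away from the chain, so the proof above removes the surgeries of Lemma~\ref{descr} as before. By the chain relation \cite[\S4.4]{FM}, the boundary twist is a product of twists about curves of the chain. The regluing is thus a further set of $(\pm1)$-surgeries of the same kind, on parallel copies of $d$, and these are removed in the same way.

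Write $\sw_M=\sum\sw_M(\kappa)\,t_\kappa$ in the group ring of $H_2(M)$, and let $\sw_{\{M;C,-\}}$ be the sum of the terms with $|\kappa\cdot C|<2h-2$. We have arrived at \cite[Theorem 5.1]{FS}, without its symplectic hypotheses. (The number printed there as $2n-2$ is the maximal intersection number $2h-2$.)

\begin{thm}\label{main}
Let $g\ge1$, and let $L=\{l_1,\dots,l_n\}$ be a nonempty list of positive integers. Let $X$ be a closed oriented smooth $4$-manifold containing a surface $C$ of genus $h=1+\sum l_i$ with $C^2=0$ and $\pi_1(X\setminus C)=1$. Assume that $(X,C)$ and $Y'_{1,g,L}$ are complementary, and write
\[ \sw_X=\sw_{\{X;C,-\}}+\sum_{k\cdot C=2h-2}c_k\,\bigl(t_k+(-1)^{\chi(X)}t_k^{-1}\bigr). \]
Then for every $m\ge0$ the manifold $Z'(m)=Z'_{1,g,L}(X,C;m)$ is simply connected, and
\[ \sw_{Z'(m)}=\sw_{\{Z'(m);C,-\}}+(m+1)\sum_{k\cdot C=2h-2}c_k\,\bigl(t_{\ve'_k}+(-1)^{\chi(Z'(m))}t_{\ve'_k}^{-1}\bigr). \]
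\end{thm}

\begin{proof}
By Proposition~\ref{untwist} we may replace $Z'(m)$ by $W(m+1,1,\dots,1)$ and $\ve'_k$ by $[E_k]$. This manifold is simply connected by Lemma~\ref{pi}. By Propositions~\ref{model} and~\ref{mult}, its maximal basic classes are the distinct classes $[E_k]$ with $c_k\ne0$, and their invariants are $(m+1)c_k$. The symmetry $\kappa\mapsto-\kappa$ gives the terms with $\kappa\cdot C=2-2h$, and the adjunction inequality excludes $|\kappa\cdot C|>2h-2$.
\end{proof}

Proposition~\ref{mult} applies to all basic classes, maximal or not, and the definition of $W(m+1,1,\dots,1)$ does not mention $L$. So we also have:

\begin{cor}
Under the hypotheses of Theorem~\ref{main}:
\begin{enumerate}
\item[(a)] Every coefficient of $\sw_{Z'(m)}$ is divisible by $m+1$. In particular, $Z'(m)$ has no symplectic structure when $m\ge1$.
\item[(b)] The diffeomorphism type of $Z'_{1,g,L}(X,C;m)$ depends only on $X$, $g$, $m$, the framed surface $C$, and the parallel curves $x_j\subset C$.
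\end{enumerate}
\end{cor}

For example, let $C$ be a fiber of the hyperelliptic genus $h$ fibration on $E(h+1)$, whose vanishing cycles include a chain $v_1,\dots,v_{2h+1}$ (see \cite{GS}). Take the $x_j$ parallel to $v_{2h+1}$. The chain $v_1,\dots,v_{2h-2}$ gives a complementary gluing for $L=\{h-1\}$. For $0<l<h-1$, the chains $v_1,\dots,v_{2l}$ and $v_{2l+2},\dots,v_{2h-1}$ give one for $L=\{l,h-1-l\}$. For fixed $g$ and $m$, the resulting manifolds are all diffeomorphic.

Finally, torus surgery preserves the Euler number and the signature, so $Z'(m)$ has the characteristic numbers of $W_0$:
\[ c_1^2(Z'(m))=c_1^2(X)+8g(h-1),\qquad \chi(Z'(m))=\chi(X)+g(h-1). \]
These do not depend on $n$. The term $n(g-1)$ in Proposition 5.3 of the arXiv version of \cite{FS} should read $(h-1)(g-1)$.

\end{document}
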